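# A short proof that random walk in random environment has at most one nonzero velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger proved that a random walk in an i.i.d. uniformly elliptic environment on $\mathbb Z^d$, $d\ge5$, has at most one nonzero limiting velocity. We give a short, self-contained proof. Opposite velocities would let us glue a rising path to a falling one at bounded cost. The walk would then turn back at height exactly $n$ with probability bounded below in $n$, which is impossible. The proof works for $d\ge4$ and does not need uniform ellipticity. A supplement covers $d=3$.

## 1. Introduction

Let $\omega=(\omega_x)_{x\in\mathbb Z^d}$ be i.i.d. probability vectors on $\{\pm e_1,\dots,\pm e_d\}$, and write $E$ for expectation over $\omega$. Under $P^x_\omega$, the Markov chain $(X_n)$ starts at $x$ and steps from $y$ to $y+e$ with probability $\omega_y(e)$. The annealed law is $\mathbb P=E\,P^0_\omega$. Call $v\in\mathbb R^d$ a *velocity* if $\mathbb P(X_n/n\to v)>0$. We assume throughout that
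$$\kappa:=E\big[\min_e\omega_0(e)\big]>0 .$$
This holds for every uniformly elliptic environment.

**Theorem 1.** *If $d\ge4$, there is at most one nonzero velocity.*

The uniformly elliptic case with $d\ge5$ is Berger's theorem [1, Theorem 1.1].

### Previous results

Sznitman and Zerner [8] and Zerner [9] showed that, in uniformly elliptic environments, $X_n/n$ converges almost surely and the limit takes at most two values. For $d=2$ the limit is deterministic, by the zero–one law of Zerner and Merkl [10].

Berger's proof for $d\ge5$ has three parts.

1. He builds a second environment around a backward path and couples it to the i.i.d. environment.
2. He shows by martingale convergence that the walk in the second environment is almost surely transient in the direction of that path.
3. He uses $\ell^2$ estimates on Green functions to find a distant starting point from which an oppositely directed walk can avoid the path.

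Guo [2] adapted this strategy to uniformly elliptic mixing environments, again for $d\ge5$.

A 2026 preprint of OpenAI [6] proves the directional zero–one law for $d\ge3$ when all transition probabilities are almost surely positive. This is a stronger result and implies Berger's theorem. Its proof is much longer: it combines a moment bound for regeneration radii, an entropy estimate and an estimate for posterior martingales in a multiscale argument. Holmes and Salisbury [3] prove, without ellipticity, that the velocity is deterministic when the law of $\omega_0$ is supported on a line segment.

### What is new

The main contribution is the proof. An elementary inequality (Lemma 2) shows that gluing two paths costs at most a constant factor per intersection. The two paths therefore need not avoid each other. It is enough that they meet finitely often, and a first moment bound gives this.

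Parts 1 and 2 of Berger's proof disappear, and the first moment bound replaces part 3. We quote no result about random environments: even the regeneration structure, which [1] takes from [8], is proved here in the form we need.

The same proof gives $d=4$ and the weaker hypothesis $\kappa>0$. Section 4, which is not needed for Theorem 1, adds $d=3$. When all transition probabilities are almost surely positive, these extensions also follow from [6]. Our hypothesis also allows a positive density of sites with forbidden steps. We do not prove the zero–one law.

### Borrowed ideas

Lemma 3 is a form of the regeneration structure of [8], derived by Kesten's factorization of bridges [4]. Comparing two oppositely directed paths goes back to [10], and the backward path is from [1]. The difference of two walks at common regeneration levels is used in [7]. Our arrangement of rising and falling pieces appears in [6], which also uses the tail of a finite maximal height to reach a contradiction in its radius estimate.

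### A standard estimate

If a measure $\nu$ on $\mathbb Z^r$ has total mass at most one and charges all $2r$ unit vectors, then
$$\sup_y\nu^{*k}(y)\le C\,(k+1)^{-r/2}\qquad(k\ge0).\tag{1}$$
For simple random walk this is classical [5, Chapter 2]. In general, add mass to make $\nu$ a probability, and write it as a mixture giving weight $\delta>0$ to a simple random walk step. Outside an event of exponentially small probability, at least $\delta k/2$ of the $k$ steps are simple. Conditioning on which steps these are, and on the values of the others, gives (1).

## 2. Paths and bridges

A nearest-neighbour path $\gamma=(x_0,\dots,x_k)$ has length $|\gamma|=k$, displacement $\Delta\gamma=x_k-x_0$, and *weight*
$$p(\gamma)=E\prod_{t<k}\omega_{x_t}(x_{t+1}-x_t).$$
The weight is translation invariant. If $x_0=0$, it is the $\mathbb P$-probability that the walk begins with $\gamma$. Independence and Jensen's inequality give $p(\gamma)\ge\kappa^{|\gamma|}>0$.

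The *sites* of $\gamma$ are $x_0,\dots,x_{k-1}$, listed with multiplicity. The final point is not counted. For two paths, let $N(\alpha,\beta)$ be the number of pairs $s<|\alpha|$, $t<|\beta|$ with $\alpha_s=\beta_t$. In a concatenation, each path is translated to start where the previous one ends.

**Lemma 2 (gluing).** *If $\beta$ starts where $\alpha$ ends, then*
$$p(\alpha\beta)\ge\kappa^{2N(\alpha,\beta)}\,p(\alpha)\,p(\beta),$$
*with equality if $N(\alpha,\beta)=0$.*

*Proof.* By independence, each weight is a product of factors indexed by $x\in\mathbb Z^d$, all at most one. Suppose $x$ occurs $a$ times among the sites of $\alpha$ and $b$ times among those of $\beta$. If $ab=0$, the factor of $p(\alpha\beta)$ at $x$ is the product of the factors of $p(\alpha)$ and $p(\beta)$ at $x$. Otherwise it is at least
$$E\big[(\min_e\omega_x(e))^{a+b}\big]\ge\kappa^{a+b}\ge\kappa^{2ab}.$$
The sum of $ab$ over all $x$ is $N(\alpha,\beta)$. ∎

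Fix a nonzero $\ell\in\{-1,0,1\}^d$ and call $\ell\cdot x$ the *height* of $x$. Each step changes the height by at most one. A *bridge of height* $n\ge0$ is a path from $0$ that ends at height $n$ and whose sites have heights in $[0,n)$. A *block* is a bridge of positive height that is not a concatenation of two bridges of positive height.

Every bridge is uniquely a concatenation of blocks: cut it at each time $t$ such that all earlier heights are less than $\ell\cdot x_t$ and all later heights are at least $\ell\cdot x_t$. The sites of different blocks then have different heights. By Lemma 2, the weight of a bridge is the product of the weights of its blocks.

**Lemma 3 (regeneration).** *Suppose $v$ is a velocity with $\ell\cdot v>0$.*

*(a) The total weight $u_n$ of the bridges of height $n$ satisfies $\inf_n u_n>0$.*

*(b) The weight $p$ is a probability measure on the set of blocks.*

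*(c) A random block $\gamma$ with this law satisfies $\mathbf E|\gamma|<\infty$ and $v=\mathbf E\Delta\gamma/\mathbf E|\gamma|$.*

Here and below, $\mathbf P$ and $\mathbf E$ refer to independent random blocks.

*Proof.* (a) Let $B$ be the event that $X_n/n\to v$ and $\ell\cdot X_n\ge\ell\cdot X_0$ for all $n$. When $X_n/n\to v$, the height attains its minimum. So for some $k$ and $x$,
$$0<\mathbb P\big(X_k=x,\ (X_{k+n})_{n\ge0}\in B\big)\le E\,P^x_\omega(B)=\mathbb P(B)=:c .$$
Let $T_n$ be the hitting time of height $n$. Then $u_n$ is the probability that $T_n<\infty$ and $(X_0,\dots,X_{T_n})$ is a bridge. This event contains $B$, so $c\le u_n\le1$.

(b) For $0<s\le1$, let $F(s)=\sum_\gamma p(\gamma)s^{\ell\cdot\Delta\gamma}$, summed over blocks. Unique factorization gives $\sum_{n\ge0}u_ns^n=\sum_{k\ge0}F(s)^k$. For $s<1$ the left side is finite and at least $c/(1-s)$. Hence
$$0<1-F(s)\le(1-s)/c .$$
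Letting $s\uparrow1$ gives $F(1)=1$, and also $\mathbf E[\ell\cdot\Delta\gamma]\le1/c$.

(c) Take i.i.d. blocks $\gamma_1,\gamma_2,\dots$, and let $S_i$ and $\tau_i$ be the displacement and length of $\gamma_1\cdots\gamma_i$. By unique factorization, every bridge $\alpha$ satisfies
$$p(\alpha)=\mathbf P(\gamma_1\cdots\gamma_i=\alpha\text{ for some }i)=\mathbf P(\gamma_i\cdots\gamma_1=\alpha\text{ for some }i).\tag{2}$$
Fix $\varepsilon>0$. On $B$ we have $X_{T_n}/T_n\to v$, so (2) gives
$$\liminf_{n\to\infty}\mathbf P\big(\ell\cdot S_i=n\text{ and }|S_i/\tau_i-v|<\varepsilon\text{ for some }i\big)\ge c .$$
Thus, with probability at least $c$, we have $|S_i/\tau_i-v|<\varepsilon$ for infinitely many $i$.

If $\mathbf E|\gamma|$ were infinite, the strong law and the bound $\mathbf E[\ell\cdot\Delta\gamma]\le 1/c$ would give $\ell\cdot S_i/\tau_i\to0$ almost surely. This is a contradiction for small $\varepsilon$. So $\mathbf E|\gamma|<\infty$, and $S_i/\tau_i\to\mathbf E\Delta\gamma/\mathbf E|\gamma|$ almost surely. This limit is within $\varepsilon$ of $v$ for every $\varepsilon$. ∎

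## 3. Proof of Theorem 1

Suppose $v\ne w$ are nonzero velocities. Then $v_kw_k<0$ for some coordinate $k$. Otherwise, the vector with entries $\ell_k=\operatorname{sign}(v_k+w_k)$ would satisfy $\ell\cdot v>0$ and $\ell\cdot w>0$, and Lemma 3(c) would give $v=w$. After relabelling, $v_1>0>w_1$.

From now on, the height of a point is its first coordinate. We use "up" and "down" for the bridges and blocks defined by $\ell=e_1$ and $\ell=-e_1$. Lemma 3 applies to both, and primes mark the down objects.

Take independent i.i.d. sequences of up blocks $(\gamma_i)_{i\ge1}$ and down blocks $(\gamma'_j)_{j\ge1}$. For $i,j\ge0$ put
$$S_i=\Delta\gamma_1+\dots+\Delta\gamma_i,\qquad S'_j=\Delta\gamma'_1+\dots+\Delta\gamma'_j .$$
Place $\gamma_{i+1}$ so that it ends at $-S_i$, and $\gamma'_{j+1}$ so that it starts at $S'_j$. This produces a doubly infinite path
$$\cdots\gamma_3\,\gamma_2\,\gamma_1\,\gamma'_1\,\gamma'_2\,\gamma'_3\cdots$$
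that rises to the origin and then falls. Let $\mathcal N=\sum_{i,j\ge1}N(\gamma_i,\gamma'_j)$, computed with the blocks in these positions.

**Step 1: the two halves meet finitely often.** We first show that
$$G(z)=\sum_{i,j\ge0}\mathbf P(S_i+S'_j=z)$$
is bounded. Fix $z$, and consider the pairs $(i,j)$ for which $S_i+S'_j$ has the same height as $z$. The height of $S_i$ strictly increases and that of $S'_j$ strictly decreases. So these pairs form a list $(I_0,J_0),(I_1,J_1),\dots$, possibly finite or empty, that strictly increases in both coordinates. Put $Z_k=S_{I_k}+S'_{J_k}$.

The event $(I_k,J_k)=(i,j)$ depends only on the first $i$ up blocks and the first $j$ down blocks. Hence, given $Z_0$, the sequence $(Z_k)$ is a random walk on a copy of $\mathbb Z^{d-1}$, killed if the list ends. Its step law $\nu$ does not depend on $z$.

For $2\le m\le d$, the law $\nu$ charges $\pm e_m$. Indeed, the two steps $\pm e_m,e_1$ form an up block, and the single step $-e_1$ forms a down block. By (1), since $d\ge4$,
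$$G(z)=\sum_{k\ge0}\mathbf P(Z_k=z)\le C\sum_{k\ge0}(k+1)^{-(d-1)/2}=:g<\infty .$$

Now write the sites of $\gamma_{i+1}$ as $-S_i+a$ and those of $\gamma'_{j+1}$ as $S'_j+b$. Two such sites coincide exactly when $S_i+S'_j=a-b$. The lists of offsets $a$ and $b$ are independent of $(S_i,S'_j)$, and their joint law does not depend on $(i,j)$. Summing over $i$ and $j$ gives
$$\mathbf E\mathcal N=\mathbf E\sum_{a,b}G(a-b)\le g\,\mathbf E|\gamma_1|\,\mathbf E|\gamma'_1|<\infty ,$$
where $a$ and $b$ run over the offsets of $\gamma_1$ and $\gamma'_1$.

**Step 2: the walk turns back too easily.** Let $q_n$ be the $\mathbb P$-probability that the walk hits height $-1$ and that its maximal height before doing so is exactly $n$. These events are disjoint, so
$$\sum_{n\ge0}q_n\le1.\tag{3}$$

If the walk begins with an up bridge $\alpha$ of height $n$ followed by a down bridge $\beta$ of height $n+1$, then the $n$th event occurs. The walk determines the pair $(\alpha,\beta)$, because $\alpha$ ends at the first visit to height $n$ and $\beta$ ends at the first visit to height $-1$.

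Let $A_n$ be the event that some $S_i$ has height $n$ and some $S'_j$ has height $-n-1$. On $A_n$, the paths $\gamma_i\cdots\gamma_1$ and $\gamma'_1\cdots\gamma'_j$ form such a pair $(\alpha,\beta)$, with $N(\alpha,\beta)\le\mathcal N$. By (2), each pair arises with probability $p(\alpha)p(\beta)$. Lemma 2 now gives
$$q_n\ge\sum_{\alpha,\beta}p(\alpha\beta)\ge\sum_{\alpha,\beta}\kappa^{2N(\alpha,\beta)}p(\alpha)p(\beta)\ge\mathbf E\big[\kappa^{2\mathcal N}\mathbf 1_{A_n}\big].$$

By Lemma 3(a), there is $c_0>0$ with $\mathbf P(A_n)=u_nu'_{n+1}\ge c_0$ for all $n$. By Step 1, there is $K$ with $\mathbf P(\mathcal N>K)\le c_0/2$. Therefore $q_n\ge\kappa^{2K}c_0/2$ for every $n$, contradicting (3). ∎

This completes the proof of Theorem 1, and so of Berger's theorem.

## 4. Supplement: dimension three

**Theorem 4.** *The conclusion of Theorem 1 also holds for $d=3$.*

The walk $(Z_k)$ is now planar and may be recurrent. We restart the gluing at its last visit to a large finite set.

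*Proof.* Suppose there are two nonzero velocities, and take the blocks of Section 3. Let $H$ be the lattice plane of height $0$. Define $(I_k,J_k)$ and $Z_k$ as in Step 1 with $z=0$, so that $I_0=J_0=0$ and $Z_0=0$. Let $n_k$ be the height of $S_{I_k}$.

The $n_k$ form a renewal process, which visits $n$ with probability $u_nu'_n$. This is bounded below, so the generating function argument of Lemma 3(b) shows that the process never ends and that $\mathbf En_1<\infty$. The *slabs*
$$\sigma_k=\big(\gamma_{I_k}\cdots\gamma_{I_{k-1}+1},\ \gamma'_{J_{k-1}+1}\cdots\gamma'_{J_k}\big),\qquad k\ge1,$$
are thus i.i.d. pairs consisting of an up bridge and a down bridge of equal height. The increment $Z_k-Z_{k-1}$ is a function of $\sigma_k$.

For $y\in H$ and a slab $\sigma=(\alpha,\beta)$, let $f(y,\sigma)$ be the value of $N(\alpha,\beta)$ when $\alpha$ ends at $0$ and $\beta$ starts at $y-e_1$. Given $z\in H$, translate the falling half of the doubly infinite path by $z-e_1$. The sites of both bridges of $\sigma_k$ then have heights in $[-n_k,-n_{k-1})$. So different slabs share no sites, and slab $k$ contributes $f(z+Z_{k-1},\sigma_k)$ intersections.

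**Claim A.** *The quantity $R(\sigma)=\sum_{y\in H}f(y,\sigma)$ satisfies $\mathbf ER(\sigma_1)<\infty$.*

The number $R(\sigma)$ counts pairs of sites of equal height, one from each bridge. Since the $S_i$ have distinct heights, summing over offsets as in Step 1 shows that the rising half has on average at most $\mathbf E|\gamma_1|$ sites at any given height. Likewise, the falling half has on average at most $\mathbf E|\gamma'_1|$.

Let $W_n$ count the pairs of sites, one from each half, with a common height in $[-n,0)$. By independence, $\mathbf EW_n\le n\,\mathbf E|\gamma_1|\,\mathbf E|\gamma'_1|$. Also $W_n\ge\sum_{k\ge1:\,n_k\le n}R(\sigma_k)$, so the strong law gives $\liminf W_n/n\ge\mathbf ER(\sigma_1)/\mathbf En_1$ almost surely. Fatou's lemma proves the claim.

**Claim B.** *For every $z\in H$,*
$$\Phi(z):=\sum_{m\ge0}\mathbf E\Big[\kappa^{2\sum_{k=1}^mf(z+Z_{k-1},\sigma_k)}\Big]\le\kappa^{-\|z\|_1-1}.$$

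Let $\lambda$ be a fixed shortest path in $H$ from $0$ to $z$, followed by the step $-e_1$. Fix $m$ and values of the first $m$ slabs, and let $\alpha$ and $\beta$ be the up and down bridges that they form. These values have probability $p(\alpha)p(\beta)$. The sites of $\lambda$ have height $0$, while those of $\alpha$ and $\beta$ have negative height. Lemma 2 therefore gives
$$p(\alpha\lambda\beta)\ge\kappa^{\|z\|_1+1}\,\kappa^{2\sum_{k=1}^mf(z+Z_{k-1},\sigma_k)}\,p(\alpha)p(\beta).$$

Translated to start at $0$, the path $\alpha\lambda\beta$ ends at its first visit to height $-1$. It determines $m$ and the slabs, because $\alpha$ ends at the first visit to the maximal height and $\lambda$ is fixed. The weights of all these paths therefore sum to at most one, which proves the claim.

**Conclusion.** Put $N_k=f(Z_{k-1},\sigma_k)$. For a finite set $\Lambda\subset H$ containing $0$, let
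$$M_n=\sum_{k=1}^nN_k\mathbf 1\{Z_k\notin\Lambda\},\qquad \varepsilon(\Lambda)=\mathbf E\sum_{y\in H}f(y,\sigma_1)\mathbf 1\{y+Z_1\notin\Lambda\}.$$
By (1), $\mathbf P(Z_{k-1}=y)\le C/k$. Since $\sigma_k$ is independent of $Z_{k-1}$,
$$\mathbf EM_n\le C\varepsilon(\Lambda)(1+\log n).$$
By Claim A and dominated convergence, $\varepsilon(\Lambda)\to0$ as $\Lambda\uparrow H$. Fix $\Lambda$ so that $2C\varepsilon(\Lambda)\log(1/\kappa)\le1/2$. Jensen's inequality then gives $\mathbf E\kappa^{2M_n}\ge(3n)^{-1/2}$.

For $1\le m\le n$, let $k$ be the last index in $[0,m]$ with $Z_k\in\Lambda$. Then $N_{k+1}+\dots+N_m\le M_n$, where an empty sum is zero. Summing over $m$,
$$n\,\kappa^{2M_n}\le\sum_{k=0}^n\mathbf 1\{Z_k\in\Lambda\}\sum_{m\ge k}\kappa^{2(N_{k+1}+\dots+N_m)}.$$
Given $\sigma_1,\dots,\sigma_k$, the inner sum has expectation $\Phi(Z_k)$. Taking expectations and using Claim B and (1),
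$$\sqrt{n/3}\le\max_{z\in\Lambda}\Phi(z)\sum_{k=0}^n\frac{C|\Lambda|}{k+1}=O(\log n).$$
This is false for large $n$. ∎

## References

1. N. Berger, Limiting velocity of high-dimensional random walk in random environment, *Ann. Probab.* 36 (2008), 728–738.
2. X. Guo, On the limiting velocity of random walks in mixing random environment, *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014), 375–402.
3. M. Holmes and T. S. Salisbury, The velocity is deterministic in random walk in 2-valued i.i.d. random environment, arXiv:2610.40464 (2026).
4. H. Kesten, On the number of self-avoiding walks, *J. Math. Phys.* 4 (1963), 960–969.
5. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
6. OpenAI, A directional zero–one law under strict ellipticity, preprint dated 23 September 2026, github.com/openai/math.
7. F. Rassoul-Agha and T. Seppäläinen, Almost sure functional central limit theorem for ballistic random walk in random environment, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009), 373–420.
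8. A.-S. Sznitman and M. Zerner, A law of large numbers for random walks in random environment, *Ann. Probab.* 27 (1999), 1851–1869.
9. M. P. W. Zerner, A non-ballistic law of large numbers for random walks in i.i.d. random environment, *Electron. Commun. Probab.* 7 (2002), 191–197.
10. M. P. W. Zerner and F. Merkl, A zero–one law for planar random walks in random environment, *Ann. Probab.* 29 (2001), 1716–1732.
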